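\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\title[Height, uniqueness and number of bubble towers]{Fractional bubble towers with mixed Sobolev growth: optimal height, uniqueness and the number of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive solutions of $(-\Delta)^su=u^p+u^{p^*+\eps}$ in $\R^N$ that vanish at infinity, where $N\ge1$, $0<s<\frac N2$ and $p_*=\frac N{N-2s}<p<p^*=\frac{N+2s}{N-2s}$. We construct bubble towers of every height $n\le\tau/\eps$, with $\tau>0$ independent of $n$ and $\eps$. They are nondegenerate, have Morse index $2n$, and include all solutions whose energy is a small multiple of $1/\eps$. The range of heights is optimal: asymptotically separated towers exist exactly when $n\eps\to0$. For $p$ close to $p_*$, we classify all solutions for every $\eps>0$. There is one solution of height $n$ if $\eps\le\bar\eps_n$ and none otherwise, and it decays slowly exactly when $\eps=\bar\eps_n$. Here $\bar\eps_n\sim\kappa(p-p_*)/n$ as $p\downarrow p_*$, uniformly in $n$, with an explicit constant $\kappa$.
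\end{abstract}

\maketitle

\section{Introduction}

A positive solution of a slightly supercritical equation can concentrate at one point through several critical bubbles with very different scales. The usual constructions of these towers fix the number of bubbles and then send the exponent to its critical value. They do not say how tall a tower can be for a given exponent, whether its height determines it, or whether other solutions exist.

We study these questions for the problem
\begin{equation}\label{P}
(-\Delta)^su=u^p+u^q,\quad u>0\quad\text{in }\R^N,\qquad u(x)\to0\quad\text{as }|x|\to\infty.
\end{equation}
Throughout the paper,
\[
N\ge1,\qquad 0<s<\frac N2,\qquad a=\frac{N-2s}2,\qquad p_*=\frac N{N-2s},\qquad p^*=\frac{N+2s}{N-2s}.
\]
By a solution we mean a positive continuous function that tends to zero at infinity and satisfies $u=I_{2s}(u^p+u^q)$, where
\[
I_{2s}g=c_{N,s}|\cdot|^{2s-N}*g,\qquad c_{N,s}=\frac{\Gamma(a)}{4^s\pi^{N/2}\Gamma(s)}.
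\]
For $s\le1$ these are the classical solutions. Indeed, a classical solution differs from the Green potential of its right-hand side in $B_R$ by at most $\sup_{|x|\ge R}u$, and one lets $R\to\infty$. When $1<p<p^*<q$, every solution is radial and decreasing about some point (Lemma~\ref{lem:sym}). We always place this point at the origin, so solutions are counted up to translation.

The bubbles are
\[
W_\mu(x)=\alpha\Big(\frac\mu{\mu^2+|x|^2}\Big)^a,\qquad \alpha^{p^*-1}=4^s\frac{\Gamma(\frac N2+s)}{\Gamma(a)}.
\]
We call $u$ an \emph{$\eta$-tower of height $n\ge1$} if there are $\mu_1,\dots,\mu_n>0$ with
\[
\mu_i\le\eta\mu_{i-1}\quad(2\le i\le n),\qquad \sup_x|x|^a\Big|u(x)-\sum_{i=1}^nW_{\mu_i}(x)\Big|\le\eta.
\]
If $\eta\le\eta_0(N,s)$, then $n$ is determined by $u$: it is the number of upcrossings of the middle third of the range of $r^aW_1(r)$ by $r^au(r)$. We say that $u$ \emph{has height $n$} if it is an $\eta_0$-tower of height $n$. A solution has \emph{fast decay} if $u\asymp|x|^{2s-N}$ at infinity, and \emph{slow decay} if $u\asymp|x|^{-2s/(p-1)}$. Its energy is $\mathcal E(u)=\int(u^{p+1}+u^{q+1})$.

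\subsection*{Related results}
For $s=1$, Lin and Ni \cite{LN} found explicit slowly decaying solutions on the line $q=2p-1$. Bam\'on, Flores and del Pino \cite{BFP} proved that the number of radial solutions tends to infinity when one exponent approaches $p^*$, and that there are none if $q$ is fixed and $p$ is close to $p_*$. Campos \cite{C} constructed towers of each fixed height. D\'avila and Guerra \cite{DG} obtained slowly decaying solutions for suitably related exponents near $(p_*,p^*)$. Flores \cite{F} showed that, for $p$ above an explicit value, a slowly decaying solution forces infinitely many fast decaying ones.

The closest work is that of Alarc\'on, Del Pezzo and Quaas \cite{ADQ}. For $N\ge2$, $0<s<1$, $p_*<p<p^*$ and each fixed $n$, they construct a tower of height $n$ when $0<q-p^*<\eps_n$, and they compute its scales. Their threshold $\eps_n$ is not quantified. They list growing heights, uniqueness, nondegeneracy, the Morse index, slow decay, other parameter regimes and $N=1$ as not covered. Alarc\'on and Macancela \cite{AM} have since built towers of fixed height for the fractional Brezis--Nirenberg problem in a ball. For the local equation $-\Delta u=u^p+M|\nabla u|^q$, Liu and Shi \cite{LS} obtain at least $c/(p^*-p)$ radial solutions by shooting.

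\subsection*{The scales}
Let $q=p^*+\eps$, $b=p^*-p$ and $U(t)=\alpha(2\cosh(t/a))^{-a}$. With the notation of \cite{ADQ}, set
\[
a_2=\alpha\int_\R e^tU^{p^*},\qquad a_3=\frac1{p^*+1}\int_\R U^{p^*+1},\qquad a_5=\frac1{p+1}\int_\R e^{-bt}U^{p+1}.
\]
Each bubble adds about $a_3\eps$ to the Pohozaev flux through the spheres that enclose it. Between two consecutive bubbles, this flux is about $a_2(\mu_i/\mu_{i-1})^a$. At the largest bubble, the subcritical term removes the amount $ba_5\mu_1^{ab}$, and nothing may remain. This suggests that the true small parameter is $n\eps$.

\subsection*{The main results}

\begin{theorem}\label{thm:main}
Let $p_*<p<p^*$ and $q=p^*+\eps$. There is $\tau=\tau(N,s,p)>0$ such that, for all $\eps>0$ and all integers $1\le n\le\tau/\eps$, problem \eqref{P} has a solution $u_{\eps,n}$ of height $n$ with the following properties. Here $o(1)\to0$ as $n\eps\to0$, uniformly in $n$ and $i$.
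\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Tower decomposition.} There are scales $\mu_1>\dots>\mu_n$ such that
\[
\Big\|\frac{u_{\eps,n}}{\sum_iW_{\mu_i}}-1\Big\|_{L^\infty(\R^N)}\le C(n\eps)^\varrho
\]
for each $0<\varrho<\min\{1,\frac{p^*-1}2\}$, with $C=C(N,s,p,\varrho)$.
\item \emph{Scales and energy.} We have $\mathcal E(u_{\eps,n})=(1+o(1))\,n\int W_1^{p^*+1}$ and
\[
\mu_1^{ab}=\Big(\frac{a_3}{ba_5}+o(1)\Big)n\eps,\qquad \Big(\frac{\mu_i}{\mu_{i-1}}\Big)^a=\Big(\frac{a_3}{a_2}+o(1)\Big)(n-i+1)\eps.
\]
\item \emph{Nondegeneracy.} On $\dot H^s(\R^N)$, the linearized operator at $u_{\eps,n}$ has Morse index $2n$, and its kernel is spanned by $\partial_1u_{\eps,n},\dots,\partial_Nu_{\eps,n}$.
\item \emph{Uniqueness.} There is $\tau'=\tau'(N,s,p)>0$ such that, for $\eps\le\tau'$, every solution with $\mathcal E(u)\le\tau'/\eps$ is one of the $u_{\eps,n}$.
\item \emph{Optimal range.} Let $u_k$ be a solution for $\eps=\eps_k\to0$ which is an $\eta_k$-tower of height $n_k$, with $\eta_k\to0$. Then $n_k\eps_k\to0$, and $u_k=u_{\eps_k,n_k}$ for large $k$.
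\end{enumerate}
\end{theorem}

Near $p_*$ we can drop both the energy bound and the smallness of $\eps$. Set
\begin{equation}\label{kappa}
\kappa=\frac{\Gamma(s)\Gamma(a+1)\Gamma(N+1)}{\Gamma(\frac N2+s)\Gamma(N+1-s)}.
\end{equation}

\begin{theorem}\label{thm:serrin}
There is $\delta_0=\delta_0(N,s)>0$ with the following property. For each $p=p_*+\delta$ with $0<\delta<\delta_0$, there are positive numbers $\bar\eps_n(\delta)$, $n\ge1$, such that for every $q=p^*+\eps>p^*$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every solution of \eqref{P} has a height, and it is determined by that height;
\item a solution of height $n$ exists if and only if $\eps\le\bar\eps_n(\delta)$;
\item this solution has fast decay if $\eps<\bar\eps_n(\delta)$, and slow decay if $\eps=\bar\eps_n(\delta)$.
\end{enumerate}
Moreover, $\sup_{n\ge1}|n\bar\eps_n(\delta)/\delta-\kappa|\to0$ as $\delta\to0$.
\end{theorem}

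The two theorems give the following count.

\begin{corollary}
For $p_*<p<p^*<q$, the number $\mathcal N(p,q)$ of solutions is at least $\lfloor\tau/(q-p^*)\rfloor$. As $p\downarrow p_*$, uniformly in $q>p^*$,
\[
\Big\lfloor(\kappa-o(1))\frac{p-p_*}{q-p^*}\Big\rfloor\le\mathcal N(p,q)\le(\kappa+o(1))\frac{p-p_*}{q-p^*}.
\]
\end{corollary}

The same proof treats towers of flat bubbles.

\begin{theorem}\label{thm:flat}
Fix $q>p^*$ and let $p=p^*-\eps$. Then Theorem~\ref{thm:main} holds with $b=q-p^*$, with $q$ in place of $p$ in $a_5$ and in the dependence of the constants, and with $W_{1/\mu_i}$ in place of $W_{\mu_i}$ in \textup{(i)}.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item By Theorem~\ref{thm:main}(v), the solutions of \cite{ADQ} equal $u_{\eps,n}$ for small $\eps$. In particular, they do not depend on the choices made in their construction.
\item For $s=1$ we have $\kappa=2$, in agreement with the Lin--Ni line $\eps=2\delta$.
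\item For $p$ away from $p_*$, we do not classify the solutions with energy above $\tau'/\eps$. In view of \cite{F}, we do not expect an upper bound on $\mathcal N$ for all $p$. We also do not claim that $\bar\eps_n(\delta)$ is monotone in $n$.
\end{enumerate}
\end{remark}

\subsection*{Main difficulties and outline of the proof}
Our projected problem follows the pattern of \cite{dPDM,C,ADQ}; see \cite{ADGW} for a reduction with infinitely many fractional bubbles. The use of a Pohozaev invariant to measure necks comes from the theory of isolated singularities \cite{CGS,KMPS,CJSX}. Three points require further arguments.
\begin{enumerate}[label=(\roman*)]
\item \emph{Precision.} For large $n$, the errors in an energy expansion exceed $\eps$, which is the size of the innermost interaction. We use instead an exact flux identity at each neck. It has to be evaluated only up to a factor $1+o(1)$.
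\item \emph{Drift.} Two towers of the same large height are not known in advance to be close, because errors in the gaps add up. We align them separately at each bubble.
\item \emph{Resonance.} As $p\downarrow p_*$, the subcritical source loses its integrability. We keep all estimates for the tower uniform in this limit and analyze the tail separately.
\end{enumerate}
Section~\ref{sec:EF} contains the flux identity. Section~\ref{sec:structure} shows that solutions of energy $o(1/\eps)$ are towers. Existence is proved in Section~\ref{sec:exist}, and uniqueness and nondegeneracy in Section~\ref{sec:unique}. Sections~\ref{sec:main} and~\ref{sec:serrin} complete the proofs. Appendix~\ref{app} treats symmetry.

\section{Emden--Fowler formulation and the flux identity}\label{sec:EF}

\subsection{The transformed equation}
Let $t=-a\log|x|$ and $u(x)=e^tv(t)$. Polar coordinates give
\[
I_{2s}\big(|x|^{-a-2s}g(t)\big)=|x|^{-a}(G*g)(t),\qquad G(z)=\frac{c_{N,s}}a\int_{\mathbb S^{N-1}}\frac{dS(y)}{(2\cosh(z/a)-2y_1)^a};
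\]
compare \cite{JX,ADQ}. For $N=1$, the integral is a sum over $y=\pm1$. The kernel $G$ is even and positive, and it is smooth and strictly decreasing on $(0,\infty)$. Moreover,
\begin{equation}\label{G}
\lim_{z\to\infty}e^zG(z)=\lim_{z\to\infty}e^z|G'(z)|=c_G:=\frac{2\Gamma(a)}{a4^s\Gamma(s)\Gamma(N/2)}.
\end{equation}
Since the Riesz kernel is locally integrable and positive definite, $G\in L^1(\R)$ and $\widehat G\ge0$. It follows that $G\ge ce^{-|z|}$, that $\int_0^\infty z|G'|<\infty$, and that
\begin{equation}\label{conv}
G*e^{-\beta|\cdot|}\le C_\beta e^{-\min\{\beta,1\}|\cdot|}\qquad(0<\beta\ne1).
\end{equation}
For radial functions, the equation becomes
\begin{equation}\label{E}
v=G*h,\qquad h=h[v]:=e^{-bt}v^p+e^{\eps t}v^q.
\end{equation}
Until the end of Section~\ref{sec:unique}, we regard $b$ as independent of $p$ and assume only that
\begin{equation}\label{par}
0<b<p-1,\qquad \eps>0,\qquad q=p^*\pm\eps>1,
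\end{equation}
with a fixed sign. For $b=p^*-p$ we have $p-1-b=2(p-p_*)$. We write
\begin{gather*}
\gamma=\frac b{p-1},\qquad \eps'=\frac\eps{q-1},\qquad X=e^{-bt}v^{p-1},\qquad Y=e^{\eps t}v^{q-1},\\
F_p=\frac{Xv^2}{p+1},\qquad F_q=\frac{Yv^2}{q+1},\qquad A(t)=c_G\int_t^\infty e^{-r}h(r)\,dr.
\end{gather*}
A positive continuous solution of \eqref{E} is \emph{admissible} if
\begin{equation}\label{adm}
X+Y\le C_0,\qquad v(t)\le C_0v(t')\quad\text{for }|t-t'|\le1.
\end{equation}
More generally, $(v,\chi)$ is an \emph{admissible pair} if $v$ is positive, continuous and satisfies \eqref{adm}, and
\[
v=G*(h+\chi),\qquad \chi\in C_c^\infty(\R),\qquad |\chi|+|\chi'|+G*|h+\chi|\le C_0v.
\]

\begin{lemma}\label{lem:adm}
If $1<p<p^*<q$, every solution of \eqref{P} satisfies \eqref{adm} with $C_0=C_0(N,s)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sym}, $f(u)=u^p+u^q$ is radially decreasing, so it is a positive superposition of the functions $\one_{B_R}$. Since $I_{2s}\one_{B_R}(x)\asymp R^N(R+|x|)^{2s-N}$, we get $u(2x)\ge cu(x)$. Integrating only over $B_{|x|}$ gives $u(x)\ge c|x|^{2s}f(u(x))$. Finally, $X+Y=|x|^{2s}f(u)/u$.
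\end{proof}

\begin{lemma}\label{lem:apriori}
An admissible pair satisfies
\[
v\le C\min\{e^{\gamma t},e^{-\eps't}\},\qquad |v'|\le Cv,\qquad |h'|\le Ch,
\]
with $C$ locally uniform in $p,q>1$. If $\chi=0$, then also
\begin{equation}\label{Xsmall}
\|X\|_\infty^p\le C(p-1-b),
\end{equation}
with $C$ locally uniform in $p$ and independent of $q$.
\end{lemma}

\begin{proof}
The first bound follows from $X+Y\le C_0$. Let $D$ be a difference quotient with step in $(0,1]$. By \eqref{adm}, $M=\sup|Dv|/v$ is finite, and $g=h+\chi$ satisfies $|Dg|\le C(1+M)v$. For $0<r<1$, put $G_r=\min\{G,G(r)\}$. Then $|DG_r|\le C_rG$ and
\[
|Dv|\le(G-G_r)*|Dg|+|DG_r|*|g|\le\big(C\|G-G_r\|_{L^1}(1+M)+C_r\big)v.
\]
A small $r$ gives $M\le C$, and both derivative bounds follow.

Let $\chi=0$. Since $v\ge ce^tA$, we have $-A'\ge ce^{(p-1-b)t}A^p$. Integrating $(A^{1-p})'$ from $-\infty$ gives $e^{(p-1-b)t}A^{p-1}\le C(p-1-b)$. By \eqref{adm}, $A\ge ce^{-t}Xv$. This proves \eqref{Xsmall}.
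\end{proof}

\begin{lemma}[Small potentials]\label{lem:decay}
Let $K\ge0$ and $\beta,\vartheta>0$ satisfy $\vartheta\int K(z)e^{\beta|z|}dz\le\frac12$. Let $Z\subset\R$ be closed and nonempty, and put $D=\dist(\cdot,Z)$. Suppose that
\[
0\le y=K*(\mathcal Vy)\le C_1e^{\beta D},\qquad 0\le\mathcal V\le C_1,\qquad \mathcal V\le\vartheta\ \text{ outside }Z.
\]
Then $y\le C_1^2\vartheta^{-1}e^{-\beta D}$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $\psi=e^{-\beta D}+\lambda e^{\beta D}$ and $M=\sup y/\psi<\infty$. We have $K*\psi\le\psi/(2\vartheta)$ and $\mathcal Vy\le(C_1^2+\vartheta M)\psi$. Hence $M\le C_1^2/\vartheta$. Let $\lambda\to0$.
\end{proof}

For $0<\beta<1$ we set $\vartheta_\beta=(2\int Ge^{\beta|z|})^{-1}$.

\subsection{The flux}
Define
\[
\I_m(g_1,g_2)=\iint_{t<m<t'}|G'(t'-t)|\,g_1(t)g_2(t')\,dt\,dt'.
\]
The kernel is integrable over this quadrant. For an admissible pair, let $g=h+\chi$ and
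\[
\Phi(m)=\I_m(g,g)-F_p(m)-F_q(m)+\int_m^\infty(bF_p-\eps F_q).
\]
For $m=-\infty$, only the last integral is present.

\begin{lemma}[Flux identity]\label{lem:flux}
For $-\infty\le m<\infty$, we have $\Phi(m)=-\int_m^\infty\chi v'$. If $\chi=0$, then
\begin{equation}\label{poho}
\Phi\equiv0,\qquad b\int_\R F_p=\eps\int_\R F_q,\qquad \I_m(h,h)\le Cv(m)^2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apriori}, $g\in W^{1,1}\cap L^\infty$. As $G_r'$ is odd, the square $(m,\infty)^2$ does not contribute to $\int_m^\infty g\,(G_r'*g)$. Letting $r\to0$, we obtain
\begin{equation}\label{anti}
\int_m^\infty gv'=-\I_m(g,g).
\end{equation}
Now use $hv'=(F_p+F_q)'+bF_p-\eps F_q$. For the last bound, the region $t'-t\le1$ contributes at most $Ch(m)^2$. The rest contributes at most $C(\int e^{-|t-m|}h)^2\le Cv(m)^2$.
\end{proof}

\subsection{The critical profile}
The bubble $W_\mu$ corresponds to $U(\cdot-\xi)$ with $\mu=e^{-\xi/a}$. From $U=G*U^{p^*}$ and \eqref{G},
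\begin{equation}\label{a2}
c_G\int e^{\pm t}U^{p^*}=\alpha,\qquad a_2=c_G\Big(\int e^tU^{p^*}\Big)^2.
\end{equation}
We use two known facts, valid for all $0<s<N/2$. First, every positive locally bounded solution of $u=I_{2s}u^{p^*}$ is a translate of a bubble \cite{Li,CLO}. Second, the operator with kernel $|y-y'|^{2s-N}$ on $\mathbb S^N$ acts on spherical harmonics of degree $l$ as a fixed multiple of $\Gamma(l+a)/\Gamma(l+\frac N2+s)$; see \cite{FL}.

Put $\U_0=p^*U^{p^*-1}$ and $\mathcal K_0\varphi=\U_0^{1/2}G*(\U_0^{1/2}\varphi)$. Stereographic projection, as in \cite{DdPS}, identifies $\mathcal K_0$ with a multiple of the zonal part of the operator on the sphere. Thus $\mathcal K_0$ is compact on $L^2(\R)$, with simple eigenvalues
\begin{equation}\label{spec}
p^*>1>\lambda_2>\lambda_3>\dots>0.
\end{equation}
In particular,
\begin{equation}\label{nondeg}
\phi\in L^\infty,\quad \phi=G*(\U_0\phi)\qquad\Longleftrightarrow\qquad\phi\in\R U'.
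\end{equation}

\begin{lemma}\label{lem:zero}
Given $C_1$, there is $\ell>0$ with the following property. Suppose that $0<w\le C_1$, $|w'|\le C_1w$, $w=G*w^{p^*}$ and
\begin{equation}\label{zero}
\I_m(w^{p^*},w^{p^*})=\frac{w(m)^{p^*+1}}{p^*+1}\qquad(m\in\R).
\end{equation}
If $\inf w<\ell$, then $w$ is a translate of $U$.
\end{lemma}

\begin{proof}
We first show that, for small $\ell$, no point $t$ satisfies both $w(t)<\ell$ and $w(t)\le\min\{w(t-1),w(t+1)\}$. Otherwise there are such functions $w_j$, with $t=0$ and $w_j(0)\to0$. Then $g_j=w_j^{p^*}/w_j(0)\to0$ locally uniformly. The numbers $c_G\int_{\pm r>0}e^{-|r|}g_j$ are bounded; let $A_\pm$ be their limits along a subsequence. By \eqref{G},
\[
w_j(t)/w_j(0)\to A_+e^t+A_-e^{-t}.
\]
The limit equals $1$ at $t=0$ and is at least $1$ at $t=\pm1$. Hence $A_\pm>0$ and $\liminf\I_0(g_j,g_j)>0$. But \eqref{zero} gives $\I_0(g_j,g_j)\to0$, a contradiction.

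Now let $w(t_0)<\ell$. After a reflection, the claim shows that $w(t_0+j)$ decreases for $j=0,1,2,\dots$. So $w\le e^{C_1}\ell$ on $[t_0,\infty)$. Fix $\beta\in(1/p^*,1)$. If $\ell$ is small, Lemma~\ref{lem:decay} gives $w\le Ce^{-\beta t}$, and the equation improves this to $w\le Ce^{-t}$. Thus $u=e^tw$ is a bounded radial solution of $u=I_{2s}u^{p^*}$, hence a bubble.
\end{proof}

\section{The structure of solutions}\label{sec:structure}

We consider sequences of parameters satisfying \eqref{par}, with $C_0$ fixed and
\[
\eps\to0,\qquad (p,b)\to(p_0,b_0),\qquad b_0>0.
\]
The sequence is \emph{resonant} if $b_0=p_0-1$. We usually omit the sequence index $k$ and pass to subsequences freely. The height $n$ and the bubble index $i$ may depend on $k$. Hence a limit proved for every choice of $i$ is uniform in $i$.

Given centers $\xi_1<\dots<\xi_n$, set
\begin{gather*}
U_i=U(\cdot-\xi_i),\qquad V=\sum_iU_i,\qquad L_i=\xi_i-\xi_{i-1},\qquad \nu_i=(n-i+1)\eps,\\
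d(t)=\min_i|t-\xi_i|,\qquad \W_\beta=e^{-\beta d},\qquad \Omega_i=(m_i,m_{i+1}),
\end{gather*}
where $m_1=-\infty$, $m_{n+1}=\infty$, and $m_i=\frac12(\xi_{i-1}+\xi_i)$ otherwise. If all $L_i\ge1$, then $\sum_ie^{-\beta|t-\xi_i|}\le C_\beta\W_\beta$, independently of $n$. A sequence of admissible solutions is a \emph{tower sequence} if there are centers with $\min_iL_i\to\infty$ and $\|v-V\|_\infty\to0$. These centers are determined up to $o(1)$.

\subsection{Decomposition into bubbles}

\begin{proposition}\label{prop:structure}
For a sequence of admissible solutions, the following are equivalent:
\[
\textup{(a) it is a tower sequence;}\qquad\textup{(b) }v(0)\to0;\qquad\textup{(c) }\eps\int(F_p+F_q)\to0.
\]
They always hold in the resonant case. They imply
\begin{equation}\label{T}
\begin{gathered}
\xi_1\to\infty,\qquad \min_iL_i\to\infty,\qquad \eps\xi_n\to0,\qquad \|v-V\|_\infty+\|X\|_\infty\to0,\\
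v\le C_\beta\W_\beta\quad\text{for every }0<\beta<1.
\end{gathered}
\end{equation}
In particular, $n\eps\to0$.
\end{proposition}

\begin{proof}
Since $F_p\le C\min\{e^{2\gamma t},e^{-bt}\}$, \eqref{adm} and \eqref{poho} show that (b) and (c) are both equivalent to $\int F_p\to0$. In the resonant case, (b) follows from \eqref{Xsmall}.

Assume (a). As $X(\xi_1)\le C_0$, the center $\xi_1$ is bounded below. If $\xi_1\to\xi\in\R$, Fatou's lemma gives $U\ge G*(U^{p^*}+e^{-b_0(t+\xi)}U^{p_0})>U$. So $\xi_1\to\infty$, and (b) holds. From now on we assume (b) and (c).

\step1 We show that $\|X\|_\infty\to0$. By \eqref{Xsmall}, we may assume $\gamma_0=b_0/(p_0-1)<1$. By (b) and $X\le Ce^{-bt}$, $X\to0$ uniformly on each half-line $[-R,\infty)$. If the claim fails, then for some $0<\vartheta\le\vartheta_{\gamma_0}$ there is a largest point $t_k$ with $X(t_k)=\vartheta$, and $t_k\to-\infty$. The functions $e^{-\gamma t_k}v(\cdot+t_k)$ converge locally uniformly to some $y>0$. By dominated convergence,
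\[
y=G*(X_0y),\qquad X_0:=e^{-b_0t}y^{p_0-1}\le C_0,\qquad X_0\le\vartheta\ \text{ on }[0,\infty).
\]
Since $y\le Ce^{\gamma_0t}$, Lemma~\ref{lem:decay} gives $y\le Ce^{-\gamma_0|t|}$. Also $|y'|\le Cy$. Thus \eqref{anti} applies with $m=-\infty$, and gives $0=\int X_0yy'=\frac{b_0}{p_0+1}\int X_0y^2$. This is impossible.

\step2 Let $Z=\{X+Y\ge\vartheta_{3/4}\}$ and $D=\dist(\cdot,Z)$. We show that $\eps\sup Z\to0$.

The set $Z$ is nonempty, since otherwise $\sup v\le\frac12\sup v$. By (b) and Step~1, $\min Z\to\infty$. The bounded function $w=e^{\eps't}v=Y^{1/(q-1)}$ is at least $c$ on $Z$. Lemma~\ref{lem:decay}, with the kernels $G$ and $e^{\eps'z}G$, gives
\begin{equation}\label{vw}
v+w\le Ce^{-D/2}.
\end{equation}
By \eqref{poho}, $\eps\int_m^\infty F_q\le Cv(m)^2+b\int_m^\infty F_p$. Multiplying by $e^{2\eps'm}$, we obtain
\begin{equation}\label{window}
\eps\int_m^{m+3/\eps}w^{q+1}\le Ce^{-D(m)}+Ce^{-bm}.
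\end{equation}
Fix $\theta\in(0,\frac13)$. Suppose that $(t',t'')\subset[\theta/\eps,\infty)$ avoids $Z$, and that $[t'',t''+1/\eps]$ contains $j\ge1$ points of $Z$ at mutual distance at least one. Apply \eqref{window} at $m=t''-l$, where $l=\min\{\frac12(t''-t'),1/\eps\}$. Since $e^{-bm}=o(\eps)$, we get $j\eps\le Ce^{-l}$. Therefore
\begin{equation}\label{gap}
t''-t'\le C+2\log\frac1{j\eps}.
\end{equation}
Assume that $\sup Z>2\theta/\eps$. By \eqref{gap} with $j=1$, there is $z_1\in Z\cap[2\theta/\eps,3\theta/\eps]$. Let $z_{j+1}$ be the largest point of $Z\cap[\theta/\eps,z_j-1]$, and let $z_J$ be the last point obtained. By (c), $J\le C\int F_q=o(1/\eps)$. Apply \eqref{gap} to the intervals $(z_{j+1},z_j-1)$ and $(\theta/\eps,z_J-1)$. This yields the contradiction
\[
\frac\theta\eps\le\sum_{j=1}^J\Big(C+2\log\frac1{j\eps}\Big)\le CJ\Big(1+\log\frac1{J\eps}\Big)=o\Big(\frac1\eps\Big).
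\]

\step3 We identify the local limits of arbitrary translates $v(\cdot+t_k)$. If $D(t_k)\to\infty$, the limit is zero by \eqref{vw}. If $D(t_k)$ is bounded, then $\eps t_k\to0$, and the limit $\bar v$ is a positive solution of $\bar v=G*\bar v^{p^*}$. It satisfies \eqref{zero}, because $\Phi\equiv0$ and $\int(bF_p+\eps F_q)\to0$. By Lemma~\ref{lem:zero}, either $\bar v$ is a translate of $U$, or $\inf\bar v\ge\ell$.

To exclude the last case, choose $R$ so that $\min_{[t,t+R]}U<\ell/2$ for all $t$. The continuous function $t\mapsto\min_{[t,t+R]}v$ vanishes at infinity. In the last case it would take the value $3\ell/4$ at some point $t_k'$. The limit of $v(\cdot+t_k')$ would then be of none of the three types.

\step4 Let $\xi_1<\dots<\xi_n$ be a maximal $1$-separated set of points $\xi$ with
\[
v(\xi)=\max_{[\xi-1,\xi+1]}v\ge\tfrac12U(0).
\]
It is finite, and it is nonempty by Step~3. That step also gives $v(\cdot+\xi_i)\to U$ locally uniformly, $L_i\to\infty$, and $v(t_k)\to0$ whenever $d(t_k)\to\infty$. This proves (a). By \eqref{vw} and $v\ge c$ on $Z$, we have $|d-D|\le C$. Hence $\xi_1\to\infty$, $\eps\xi_n\to0$ and $Y\le Ce^{-cd}$. Lemma~\ref{lem:decay}, applied with the set $\{d\le R\}$ for large $R$, gives $v\le C_\beta\W_\beta$.
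\end{proof}

\subsection{Interaction asymptotics}
In this subsection, $(v,\chi)$ is a sequence of admissible pairs satisfying \eqref{T} and $|\chi|\le o(1)\W_{p^*}$. Fix $\frac12<\beta_0<1<\beta_1$ with
\[
\beta_0+\beta_1>2,\qquad \beta_1<\beta_0+\min\{p_0,p^*\}-1.
\]
The letter $\iota$ denotes a positive sequence that tends to zero sufficiently slowly. Set
\[
\omega=\W_{\beta_1}+\iota\,\W_{\beta_0}\one_{(-\infty,\xi_1)}.
\]
We have $e^{\eps t}\le2e^{\eps d}$ on $\R$, and $X\le v^{p-1}$ on $[\xi_1,\infty)$. Thus \eqref{T} gives
\begin{equation}\label{omega}
(X+Y)\W_{\beta_0}\le C\omega,\qquad h+|\chi|\le C\omega.
\end{equation}

\begin{lemma}\label{lem:inter}
Let $2\le i\le n$ and $|g_1|+|g_2|\le C2^{|i-j|}\omega$ on each $\Omega_j$. Suppose that $g_1(\cdot+\xi_{i-1})\to\bar g_1$ and $g_2(\cdot+\xi_i)\to\bar g_2$ in $\mathcal D'(\R)$. Then
\[
e^{L_i}\I_{m_i}(g_1,g_2)\to c_G\int e^t\bar g_1\int e^{-t}\bar g_2.
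\]
The same holds with $G$ in place of $|G'|$ in the definition of $\I_m$.
\end{lemma}

\begin{proof}
The region $t'-t\le1$ contributes $O(e^{(1-\beta_1)L_i})$. Elsewhere,
\[
e^{L_i}|G'(t'-t)|\le Ce^{t-\xi_{i-1}}e^{\xi_i-t'}.
\]
Since $\beta_1>1$ and the gaps diverge, the part where $|t-\xi_{i-1}|>R$ or $|t'-\xi_i|>R$ contributes $O(e^{-cR})$. On the remaining square, the kernel equals $c_Ge^{t-\xi_{i-1}}e^{\xi_i-t'}+o(1)$ by \eqref{G}. Let $k\to\infty$ and then $R\to\infty$. The proof for $G$ is identical.
\end{proof}

\begin{lemma}[Flux expansion]\label{lem:expansion}
Uniformly for $2\le i\le n$,
\begin{align*}
\Phi(m_1)&=(ba_5+o(1))e^{-b\xi_1}-(a_3+o(1))\nu_1,\\
\Phi(m_i)&=(a_2+o(1))e^{-L_i}-(a_3+o(1))\nu_i+O(e^{-b\xi_i}).
\end{align*}
If $e^{-b\xi_1}\le C\nu_1$, then
\begin{equation}\label{negl}
\sum_{j\ge i}2^je^{-b\xi_j}=o(\nu_i)\qquad(i\ge2).
\end{equation}
In particular, every tower sequence satisfies
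\begin{equation}\label{scales}
ba_5e^{-b\xi_1}=(a_3+o(1))\nu_1,\qquad a_2e^{-L_i}=(a_3+o(1))\nu_i.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{T} and dominated convergence, uniformly in $j$,
\begin{equation}\label{cells}
\int_{\Omega_j}F_q=a_3+o(1),\qquad \int_{\Omega_j}F_p=(a_5+o(1))e^{-b\xi_j}.
\end{equation}
Also $(F_p+F_q)(m_i)\le Ce^{-(\beta_0+\beta_1)L_i/2}=o(e^{-L_i})$. Lemma~\ref{lem:inter} and \eqref{a2} now give the expansions. For \eqref{negl}, use $e^{-b\xi_j}\le C\nu_1\iota^{j-1}$ and $\nu_1\le i\nu_i$. Finally, \eqref{scales} follows from $\Phi\equiv0$.
\end{proof}

\section{The projected problem and the choice of the scales}\label{sec:exist}

In this section $p$ and $b$ are fixed and $n\eps\to0$. We parametrize the centers by
\[
x_1=\frac{ba_5e^{-b\xi_1}}{a_3\nu_1},\qquad x_i=\frac{a_2e^{-L_i}}{a_3\nu_i}\quad(i\ge2),\qquad x\in[\tfrac12,2]^n.
\]
All estimates are uniform in $x$. Since $n!\ge(n/e)^n$,
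\begin{equation}\label{box}
e^{-b\xi_1}+\max_ie^{-L_i}\le Cn\eps,\qquad \eps\xi_n\le Cn\eps\log\frac1{n\eps}.
\end{equation}
Let $\mathcal X$ be the space of continuous functions with $\|\phi\|=\sup|\phi|/\W_1<\infty$. As a set it does not depend on the centers. We have $V\asymp\W_1$, and \eqref{conv} gives $\|G*\W_\beta\|\le C_\beta$ for $\beta>1$.

If $|\mathcal V|\le Ce^{-c|t|}$, the map $\phi\mapsto G*(\mathcal V\phi)$ is compact on $\mathcal X$. Indeed, by \eqref{conv} it suffices to treat compactly supported $\mathcal V$. In that case the functions $e^{|t|}G*(\mathcal V\phi)$, $\|\phi\|\le1$, are equicontinuous and converge uniformly as $t\to\pm\infty$.

Fix $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta U'=1$, and let $\zeta_i=\zeta(\cdot-\xi_i)$.

\begin{lemma}[Uniform invertibility]\label{lem:linear}
Equip $\mathcal X\times\R^n$ with the norm $\|\phi\|+\max_i|c_i|$. For small $n\eps$, the operator
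\[
\mathcal L(\phi,c)=\Big(\phi-G*\Big(p^*V^{p^*-1}\phi+\sum_ic_i\zeta_i\Big),\ \Big(\int\zeta_i\phi\Big)_i\Big)
\]
has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
It is a compact perturbation of the identity, so an a priori bound suffices. Suppose that $(\phi,c)$ has norm one and $\mathcal L(\phi,c)\to0$. For any choice of $i$, we may assume that $c_i\to\bar c$ and $\phi(\cdot+\xi_i)\to\bar\phi$ locally uniformly. Then
\[
\bar\phi=G*(\U_0\bar\phi+\bar c\zeta),\qquad \int\zeta\bar\phi=0.
\]
Testing with $\U_0U'$ gives $\bar c=0$, and \eqref{nondeg} gives $\bar\phi=0$. Thus $\max_i|c_i|\to0$, and $V^{p^*-1}|\phi|\le o(1)\W_\beta$ for $1<\beta<p^*$. Hence $\|\phi\|\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:exist}
For small $n\eps$, there are $x\in[\frac12,2]^n$ and an admissible solution $v$ of \eqref{E} such that $\|v-V\|\le C_\varrho(n\eps)^\varrho$ for all $0<\varrho<\min\{1,\frac{p^*-1}2\}$.
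\end{proposition}

\begin{proof}
\step1 The projected equation. Put
\[
\mathcal R(\phi)=h[V+\phi]-\sum_iU_i^{p^*}-p^*V^{p^*-1}\phi.
\]
On $\Omega_i$ we have $\sum_{j\ne i}U_j\le C\min\{e^{-d},n\eps e^d\}$. Therefore
\[
\Big|V^{p^*}-\sum_jU_j^{p^*}\Big|\le CU_i^{p^*-1}\sum_{j\ne i}U_j\le C(n\eps)^\varrho\W_{p^*-2\varrho}.
\]
Moreover, $e^{-bt}V^p\le Cn\eps\W_{p-b}$ and $|e^{\eps t}V^{q-p^*}-1|\le C\eps(\xi_n+d)e^{2\eps d}$. Since $p-b>1$ and $p^*-2\varrho>1$, \eqref{box} gives
\[
\|G*\mathcal R(0)\|\le C_\varrho(n\eps)^\varrho.
\]
By the same bounds and the mean value theorem, $\phi\mapsto G*\mathcal R(\phi)$ has Lipschitz constant at most $Cr+o(1)$ on the ball $\|\phi\|\le r$, for small $r$. Fix such an $r$. The contraction principle gives a solution of $\mathcal L(\phi,c)=(G*\mathcal R(\phi),0)$ that depends continuously on $x$ and satisfies
\[
\|\phi\|+\max_i|c_i|\le C_\varrho(n\eps)^\varrho.
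\]

\step2 The reduced equations. The functions $v=V+\phi\asymp\W_1$ and $\chi=\sum_ic_i\zeta_i$ form an admissible pair satisfying \eqref{T}. By Lemma~\ref{lem:expansion},
\[
\frac{\Phi(m_i)}{a_3\nu_i}=x_i-1+o(1)\qquad(1\le i\le n).
\]
The left-hand side is continuous in $x$. It is negative for $x_i=\frac12$ and positive for $x_i=2$. The Poincar\'e--Miranda theorem gives an $x$ for which all $\Phi(m_i)$ vanish. By Lemma~\ref{lem:flux}, $\sum_{j\ge i}c_j\int\zeta_jv'=0$ for every $i$. Since $\int\zeta_jv'=-\int\zeta_j'v\to1$, we conclude that $c=0$.
\end{proof}

\section{Uniqueness and nondegeneracy}\label{sec:unique}

We return to the setting of Section~\ref{sec:structure}, including the resonant case.

\subsection{Comparison of two towers}

\begin{proposition}\label{prop:compare}
Let $v$ and $\tilde v$ be tower sequences with the same $p,b,n$, and with parameters $\eps$ and $\tilde\eps=(1+\sigma)\eps$, where $\sigma\to0$.
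\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma=0$, then $v=\tilde v$ for large $k$.
\item If $\sigma\ne0$, then $|\tilde h-h|\le C|\sigma|2^j\omega$ on each $\Omega_j$, and
\[
\sigma^{-1}(\tilde h-h)(\cdot+\xi_1)\to b_0^{-1}(U^{p^*})'\quad\text{in }\mathcal D'(\R).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\int\zeta U'=1$, the intermediate value theorem gives $\theta_i=\tilde\xi_i-\xi_i+o(1)$ such that
\[
\phi_i=\tilde v(\cdot+\theta_i)-v\qquad\text{satisfies}\qquad\int\zeta_i\phi_i=0\quad(1\le i\le n).
\]
Put $\theta_0=0$, $g_i=\tilde h(\cdot+\theta_i)-h$ for $0\le i\le n$, and
\[
\Delta=|\sigma|+\max_{i\ge1}|\theta_i-\theta_{i-1}|+\max_{i\ge1}\sup_{\Omega_i}\frac{|\phi_i|}{\W_{\beta_0}}.
\]
By \eqref{scales}, $\theta_i-\theta_{i-1}\to0$. So the weights of $\tilde v(\cdot+\theta_i)$ and $v$ are comparable within distance one of $\Omega_i$, and \eqref{T} gives $\Delta\to0$. If $\Delta=0$, then $\sigma=0$ and $v=\tilde v$. Assume $\Delta>0$.

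\step1 The sources. The function $\tilde v(\cdot+\theta_i)$ solves \eqref{E} with exponent $\tilde q$ and with coefficients $e^{-b(t+\theta_i)}$ and $e^{\tilde\eps(t+\theta_i)}$. Note that $|\theta_i|\le i\Delta$. On $\Omega_i$, restoring the original data changes the second power by at most $C\eps\Delta(n+\xi_n)\W_{\beta_1}$. It changes the first by at most $C\Delta2^ie^{-bt}(v+\phi_i)^p$. Both quantities are $o(\Delta)\omega$. For the latter, use $e^{-bt}\le e^{-b\xi_{i-1}}$ if $i\ge2$, and $\|\tilde X\|_\infty+e^{-b\xi_1}\to0$ if $i=1$. By \eqref{omega},
\begin{equation}\label{gi}
g_i=h[v+\phi_i]-h[v]+o(\Delta)\omega,\qquad |g_i|\le\Big(C\frac{|\phi_i|}{\W_{\beta_0}}+o(\Delta)\Big)\omega\qquad\text{on }\Omega_i.
\end{equation}
Since $|\tilde h'|\le C\tilde h$, we also have $|g_i-g_j|\le(e^{C|i-j|\Delta}-1)\tilde h(\cdot+\theta_j)$. Hence
\begin{equation}\label{gij}
|g_i|\le C\Delta2^{|i-j|}\omega\quad\text{on }\Omega_j\qquad(0\le i\le n).
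\end{equation}

\step2 The aligned differences. From $\phi_i=G*g_i$, \eqref{gij} and \eqref{conv},
\begin{equation}\label{phii}
|\phi_i|\le C\Delta(\W_1+\iota\W_{\beta_0})\quad\text{on }\Omega_i.
\end{equation}
Moreover, $|g_i(t+\xi_i)|\le C\Delta e^{|t|/2}$ on $\R$. Thus $\Delta^{-1}\phi_i(\cdot+\xi_i)$ has a locally uniform limit $\bar\phi$. By \eqref{gi} and \eqref{phii}, it is a bounded solution of $\bar\phi=G*(\U_0\bar\phi)$. Since $\int\zeta\bar\phi=0$, \eqref{nondeg} gives $\bar\phi=0$. Using \eqref{phii} away from the center, we obtain
\begin{equation}\label{small}
|\phi_i|\le o(\Delta)\W_{\beta_0},\qquad |g_i|\le o(\Delta)\omega\qquad\text{on }\Omega_i,
\end{equation}
uniformly in $i$. Now $g_l-g_j$ is a difference of two translates of $\tilde h$, and $\tilde h(\cdot+\tilde\xi_j)\to U^{p^*}$. Therefore, for $|l-j|=1$,
\begin{equation}\label{neighbor}
\Delta^{-1}\big[g_l(\cdot+\xi_j)-(\theta_l-\theta_j)(U^{p^*})'\big]\to0\quad\text{in }\mathcal D'(\R).
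\end{equation}

\step3 The fluxes. Let $\tilde\Omega_j=(m_j+\theta_j,m_{j+1}+\theta_{j+1})$, with the infinite endpoints unchanged. It differs from $\Omega_j+\theta_j$ by an interval of length at most $\Delta$ in the middle of a neck. So \eqref{small} and the estimates of Step~1 give
\[
\int_{\tilde\Omega_j}\tilde F_{\tilde q}=\int_{\Omega_j}F_q+o(\Delta),\qquad e^{b\theta_j}\int_{\tilde\Omega_j}\tilde F_p=\int_{\Omega_j}F_p+o(\Delta)e^{-b\xi_j}.
\]
Subtract $\Phi(-\infty)=0$ from $\tilde\Phi(-\infty)=0$. By \eqref{cells} and \eqref{negl},
\[
ba_5e^{-b\xi_1}\big(-b\theta_1+o(\Delta)\big)=a_3\nu_1\big(\sigma+o(\Delta)\big).
\]
For $i\ge2$, subtract $\Phi(m_i)=0$ from $\tilde\Phi(m_i+\theta_i)=0$. By Lemma~\ref{lem:inter}, \eqref{small} and \eqref{neighbor}, the interaction terms differ by
\[
\I_{m_i}(g_i,h+g_i)+\I_{m_i}(h,g_i)=-a_2e^{-L_i}\big(\theta_i-\theta_{i-1}+o(\Delta)\big).
\]
The pointwise terms differ by $O(\Delta e^{-(\beta_0+\beta_1)L_i/2})$. The integrals of $F_p$ differ by $o(\Delta\nu_i)$, in view of \eqref{negl}. Hence
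\[
-a_2e^{-L_i}\big(\theta_i-\theta_{i-1}+o(\Delta)\big)=a_3\nu_i\big(\sigma+o(\Delta)\big).
\]
With \eqref{scales}, these identities become
\[
b\theta_1=-\sigma+o(\Delta),\qquad \theta_i-\theta_{i-1}=-\sigma+o(\Delta)\quad(i\ge2).
\]
Together with \eqref{small}, they give $\Delta\le C|\sigma|$. This proves (i). Part (ii) follows from \eqref{gij} and \eqref{neighbor} for $g_0=\tilde h-h$.
\end{proof}

\subsection{The linearized operator}
Let $\U=pX+qY$ and $\mathcal K\varphi=\U^{1/2}G*(\U^{1/2}\varphi)$. This operator is bounded and self-adjoint on $L^2(\R)$.

\begin{proposition}\label{prop:morse}
Along a tower sequence, for large $k$, the operator $\mathcal K$ has exactly $2n$ eigenvalues larger than $1$, counted with multiplicity. The rest of its spectrum lies strictly below $1$.
\end{proposition}

\begin{proof}
\step1 The upper bound. Replace $\U^{1/2}$ by $\sum_i(\U_0^{1/2}\one_{[-R,R]})(\cdot-\xi_i)$, and $G$ by $G\one_{[-2R,2R]}$. By \eqref{T}, this changes $\mathcal K$ arbitrarily little in norm if $R$ and then $k$ are large. The new operator is the direct sum of zero and $n$ compressions of $\mathcal K_0$. By \eqref{spec},
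\[
\langle\mathcal K\varphi,\varphi\rangle\le\tfrac12(1+\lambda_2)\|\varphi\|_{L^2}^2
\]
on a subspace of codimension $2n$. Writing $g=\U^{1/2}\varphi$, it remains to find a space of dimension $2n$ on which
\[
Q(g,\tilde g)=\int g\,(G*\tilde g)-\int\frac{g\tilde g}\U
\]
is positive definite.

\step2 The test functions. Let $z=v'+\eps'v$ and $b'=b+(p-1)\eps'$. Since $h'+\eps'h=\U z-b'Xv$,
\[
G*(\U z)-z=P:=b'G*(Xv).
\]
Set $g_i=\U z\one_{\Omega_i}$ and $h_i=h\one_{\Omega_i}$. Then $|g_i|\le Ch_i$ and $g_i(\cdot+\xi_i)\to(U^{p^*})'$ in $\mathcal D'$. By Lemma~\ref{lem:inter}, its proof and \eqref{scales},
\begin{equation}\label{m1}
\int h_i\,G*h_j\le Ce^{-|\xi_i-\xi_j|}\quad(i\ne j),\qquad \int g_{i-1}\,G*g_i=-(a_3+o(1))\nu_i.
\end{equation}
We have $Xv\le Ce^{-b\xi_j}\W_{1/2}$ on $\Omega_j$, and $G*h_i\le Ce^{-|t-\xi_i|/2}$. Hence
\begin{equation}\label{m2}
\int h_iP\le C\sum_je^{-b\xi_j}e^{-|\xi_i-\xi_j|/4}\le C\nu_1\iota^{i-1}.
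\end{equation}
Also $(G*g_1)(\cdot+\xi_1)\to U'$ and $\int e^{-bt}U^pU'=ba_5$. By dominated convergence,
\begin{equation}\label{m3}
\int g_1P=(b^2a_5+o(1))e^{-b\xi_1}=(ba_3+o(1))\nu_1.
\end{equation}

\step3 Positivity. For $y\in\R^n$, put $y_0=0$, $g=\sum_iy_ig_i$ and $\mathcal D=\sum_i\nu_i(y_i-y_{i-1})^2$. The Cauchy--Schwarz inequality and $\nu_1\le l\nu_l$ give $\nu_1y_i^2\le i^2\mathcal D$. Similarly, for $i<j$,
\[
(y_i-y_j)^2e^{-(\xi_j-\xi_i)}\le C(j-i)\iota^{j-i-1}\sum_{i<l\le j}\nu_l(y_l-y_{l-1})^2.
\]
The sum of the left-hand sides is thus $O(\mathcal D)$, and the pairs with $j-i\ge2$ contribute $o(\mathcal D)$. On $\Omega_i$,
\[
G*g-\frac g\U=\sum_j(y_j-y_i)G*g_j+y_iP.
\]
Testing with $g$ and using \eqref{m1}--\eqref{m3}, we find
\[
Q(g,g)=-\sum_{i<j}(y_i-y_j)^2\int g_i\,G*g_j+\sum_iy_i^2\int g_iP\ge c\mathcal D.
\]
Testing with $h_i$ gives
\[
|Q(g,h_i)|\le C\sum_{j\ne i}|y_j-y_i|e^{-|\xi_i-\xi_j|}+C|y_i|\nu_1\iota^{i-1},
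\]
so $\sum_iQ(g,h_i)^2=o(\mathcal D)$. Finally,
\[
Q(h_i,h_i)\to\Big(1-\frac1{p^*}\Big)\int U^{p^*+1}>0,\qquad \sum_{j\ne i}|Q(h_i,h_j)|\to0.
\]
Consequently, for $\tilde g=g+\sum_ic_ih_i$, we have $Q(\tilde g,\tilde g)\ge c(\mathcal D+\sum_ic_i^2)$. This gives the required space.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:flat}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step1 Existence. Take $b=p^*-p$ and the plus sign in \eqref{par}. Let $v$ be given by Proposition~\ref{prop:exist}, and set $u_{\eps,n}=e^tv$ and $\mu_i=e^{-\xi_i/a}$. Since $v\asymp V$, the function $u_{\eps,n}$ is bounded and has fast decay. The integral equation extends it continuously to the origin. Part (i) is the estimate of Proposition~\ref{prop:exist}. Part (ii) follows from \eqref{scales}, \eqref{cells} and $\mathcal E(u)=a^{-1}|\mathbb S^{N-1}|\int hv$.

\step2 Uniqueness. Consider solutions with $\eps\to0$ such that either $\eps\mathcal E(u)\to0$ or the hypothesis of (v) holds. By Lemma~\ref{lem:adm} and Proposition~\ref{prop:structure}, they form a tower sequence with $n\eps\to0$. By Proposition~\ref{prop:compare}(i), $u=u_{\eps,n}$ for large $k$. This proves (v), and (iv) by contradiction.

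\step3 Nondegeneracy. Let $u=u_{\eps,n}$ and $f(u)=u^p+u^q$. Since $p>p_*$, fast decay gives $f'(u)\in L^{N/(2s)}$. Thus $B=f'(u)^{1/2}(-\Delta)^{-s/2}$ is compact on $L^2(\R^N)$. The linearized quadratic form corresponds to $1-B^*B$. Its index and nullity are therefore the numbers of eigenvalues of
\[
\mathcal T=BB^*=f'(u)^{1/2}I_{2s}f'(u)^{1/2}
\]
that are larger than $1$ and equal to $1$, respectively.

On functions that are odd across $\{x\cdot e=0\}$, the operator $\mathcal T$ has a positive kernel in the half-space. It has the eigenfunction $f'(u)^{1/2}\partial_eu$, with eigenvalue $1$, which has one sign there. By the Perron--Frobenius theorem, $1$ is its largest eigenvalue on these functions, and it is simple. Hence an eigenfunction with eigenvalue at least $1$ that is orthogonal to all $f'(u)^{1/2}\partial_ju$ is even across every such hyperplane. It is therefore radial. The radial part of $\mathcal T$ is unitarily equivalent to $\mathcal K$. After decreasing $\tau$, Proposition~\ref{prop:morse} gives (iii).
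\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
After the reflection $t\mapsto-t$, the equation reads
\[
v=G*(e^{-bt}v^q+e^{\eps t}v^{p^*-\eps}),\qquad 0<b=q-p^*<q-1.
\]
This is \eqref{E} with the names of the exponents exchanged and with the minus sign in \eqref{par}. The reflection preserves \eqref{adm} and sends $W_\mu$ to $W_{1/\mu}$. The three steps above apply unchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:serrin}}\label{sec:serrin}

Let $p=p_*+\delta$, $b=p^*-p$ and $q=p^*+\eps$, so that $p-1-b=2\delta$. A sequence of solutions with $\delta,\eps\to0$ is resonant. By Proposition~\ref{prop:structure}, it is a tower sequence.

\subsection{Behavior at infinity}

\begin{lemma}\label{lem:tail}
Along such a sequence, $n\eps\le(\kappa+o(1))\delta$. For large $k$, the solution has either fast or slow decay. If the decay is slow, then $n\eps=(\kappa+o(1))\delta$.
\end{lemma}

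\begin{proof}
Let $t_0=\xi_1-R_k$, where $R_k\to\infty$ so slowly that $\delta R_k\to0$ and $v(t_0)=(\alpha+o(1))e^{-R_k}$. For each fixed $R$, $X+Y\to0$ uniformly on $(-\infty,t_0+R]$.

Let $t\le t_0$ and $M=\sup_{r\le t}v(r)$. Split the source at $t$. Since $G$ decreases on $(0,\infty)$, we get $M\le v(t)+o(1)M$. Hence $v\le C_Rv(t)$ and $h=o(v(t))$ on $(-\infty,t+R]$. Using \eqref{G} on the complementary half-line, we conclude that
\begin{equation}\label{vA}
v(t)=(1+o(1))e^tA(t)\qquad\text{uniformly for }t\le t_0.
\end{equation}
As $-A'=c_Ge^{-t}(X+Y)v$, it follows that
\[
(A^{1-p})'=(1+o(1))(p-1)c_G\big(e^{2\delta t}+YA^{1-p}\big).
\]
The function $A^{1-p}$ is increasing and $\int_{-\infty}^{t_0}Y\to0$. With $A_\infty=A(-\infty)\in(0,\infty]$, integration gives
\begin{equation}\label{ode}
(1+o(1))A(t)^{1-p}-A_\infty^{1-p}=(1+o(1))\frac{(p-1)c_G}{2\delta}e^{2\delta t}\qquad(t\le t_0).
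\end{equation}
If $A_\infty<\infty$, the decay is fast by \eqref{vA}. If $A_\infty=\infty$, then \eqref{vA} and \eqref{ode} give $v\asymp e^{\gamma t}$ as $t\to-\infty$, which is slow decay.

Take $t=t_0$ in \eqref{ode} and multiply by $A(t_0)^{p-1}$. Since $A(t_0)=(\alpha+o(1))e^{-\xi_1}$, \eqref{scales} yields
\[
1-\Big(\frac{A(t_0)}{A_\infty}\Big)^{p-1}+o(1)=(1+o(1))\frac{(p-1)c_G\alpha^{p-1}a_3}{2ba_5}\,\frac{n\eps}\delta.
\]
It remains to evaluate the constant at $p=p_*$, where $b=p-1=\frac12(p^*-1)$. There the Beta integral gives
\[
\frac{a_3}{a_5}=\alpha^b\,\frac{N-s}N\,\frac{B(\frac N2,\frac N2)}{B(a,\frac N2)}.
\]
Inserting the values of $\alpha^{2b}=\alpha^{p^*-1}$ and $c_G$, we find $c_G\alpha^ba_3/(2a_5)=1/\kappa$, with $\kappa$ as in \eqref{kappa}.
\end{proof}

\begin{lemma}\label{lem:last}
Let $\delta$ and $\tilde\eps$ be small, and let $0<\eps<\tilde\eps$. If there is a slowly decaying solution of height $n$ for $\eps$, then there is no solution of height $n$ for $\tilde\eps$.
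\end{lemma}

\begin{proof}
Otherwise there are sequences $v,\tilde v$ of such solutions with $\delta,\tilde\eps\to0$. By Lemma~\ref{lem:tail}, $0<\sigma=\tilde\eps/\eps-1\to0$. Set
\[
\lambda=1+\frac\sigma{2b_0},\qquad g=\tilde h-\lambda h,\qquad \psi=\tilde v-\lambda v=G*g.
\]
By Proposition~\ref{prop:compare}(ii), $|g|\le C\sigma2^j\omega$ on $\Omega_j$, and
\[
\sigma^{-1}g(\cdot+\xi_1)\to\bar g=b_0^{-1}\big[(U^{p^*})'-\tfrac12U^{p^*}\big].
\]
By \eqref{a2}, $c_G\int e^{-r}\bar g=\alpha/(2b_0)$. Let $t\le t_1=\xi_1-R$. The interval $[t_1,\xi_1-R/2]$ contributes at most $C\sigma e^{t-\xi_1}(e^{-cR}+o(1))$ to $|\psi(t)|$. To the right of this interval we can use \eqref{G}. For a large fixed $R$ and all large $k$, we obtain
\[
\int_{t_1}^\infty G(t-r)g(r)\,dr\ge\frac{\alpha\sigma}{4b_0}e^{t-\xi_1}\qquad(t\le t_1).
\]
On $(-\infty,t_1)$, convexity and $\lambda h[v]\le h[\lambda v]$ give
\[
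g\ge h[\tilde v]-h[\lambda v]-o(\sigma)\W_{\beta_1}\ge-C(X+Y)\psi_--o(\sigma)\W_{\beta_1}.
\]
By \eqref{conv}, the last term contributes only $o(\sigma)e^{t-\xi_1}$. Increasing $R$, we may assume that $C(X+Y)\|G\|_{L^1}\le\frac12$ on this half-line. Thus $\sup_{t\le t_1}\psi_-\le\frac12\sup_{t\le t_1}\psi_-$, and so $\psi\ge0$ there.

Now fix a large $k$ and let $l=\liminf_{t\to-\infty}\tilde v/v\ge\lambda>1$. It is finite, because $\tilde v\le Ce^{\gamma t}$ and $v$ has slow decay. Since $Y/X\to0$ as $t\to-\infty$, we have $\liminf_{t\to-\infty}\tilde h/h\ge l^p$. Any fixed half-line $[T,\infty)$ contributes only $O(e^t)=o(v(t))$ to $v(t)=(G*h)(t)$. Hence $l\ge l^p$, a contradiction.
\end{proof}

\subsection{The branches}

\begin{proof}[Proof of Theorem~\ref{thm:serrin}]
\step1 Reduction to small $\eps$. Arguing by contradiction along resonant sequences, we find $\delta_1>0$ such that the following hold for $\delta,\eps,\tilde\eps<\delta_1$.
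\begin{enumerate}[label=(\alph*)]
\item Every solution is an $\frac{\eta_0}2$-tower, and its centers satisfy \eqref{scales} up to a factor $2$. Moreover, $v\le C\W_{1/2}$ on $\R$ and $h\le C\W_{\beta_1}$ on $[\xi_1,\infty)$.
\item There is at most one solution of each height, and $1$ is not an eigenvalue of its operator $\mathcal K$.
\item Every solution has fast or slow decay, $n\eps\le2\kappa\delta$, and Lemma~\ref{lem:last} applies.
\end{enumerate}
Here (a) comes from Section~\ref{sec:structure}, (b) from Propositions~\ref{prop:compare} and~\ref{prop:morse}, and (c) from the last two lemmas.

Now consider a solution with arbitrary $\eps>0$. Since $0\le\widehat G\le\|G\|_{L^1}$, \eqref{poho} and \eqref{Xsmall} give
\[
\int v^2\le C\int hv=C\Big(1+\frac{b(q+1)}{\eps(p+1)}\Big)\int Xv^2\le C\Big(1+\frac1\eps\Big)\delta^{1/p}\int v^2.
\]
So we can choose $\delta_0<\delta_1$ such that $2\kappa\delta_0<\delta_1$ and there are no solutions with $\delta<\delta_0$ and $\eps\ge\delta_1$. This proves (i).

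\step2 Continuation. Fix $\delta<\delta_0$ and $n$. Let $S$ be the set of $\eps>0$ for which a fast decaying solution of height $n$ exists. By Theorem~\ref{thm:main}, $S$ contains all small $\eps$.

The map $(\eps,v)\mapsto v-G*h[v]$ is $C^1$ on the open subset of $\mathcal X$ where $\inf v/\W_1>0$, because $p-b>1$. At a fast decaying solution, $\U$ decays exponentially. The derivative in $v$ is then a compact perturbation of the identity, and it is injective by (b). By the implicit function theorem and (a), $S$ is open.

Let $(0,\bar\eps_n)$ be the largest interval of this form contained in $S$. By (c), $\bar\eps_n\le2\kappa\delta<\delta_1$. As $\eps\uparrow\bar\eps_n$, the centers stay bounded by (a). Hence a subsequence converges uniformly to a positive solution of \eqref{E} of height $n$. The bound on $h$ in (a) gives $v\le Ce^{-t}$, so this limit defines a solution of \eqref{P}. Since $S$ is open, $\bar\eps_n\notin S$. The limit therefore has slow decay.

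By Lemma~\ref{lem:last} and Step~1, there is no solution of height $n$ for $\eps>\bar\eps_n$. This proves (ii) and (iii). Finally, apply Lemma~\ref{lem:tail} along $\delta\to0$ with an arbitrary choice of $n=n(\delta)$. It gives $n\bar\eps_n(\delta)/\delta\to\kappa$, uniformly in $n$.
\end{proof}

\appendix
\section{Radial symmetry}\label{app}

We use the integral forms of the methods of moving planes \cite{CLO} and moving spheres \cite{Li}. Approximating planes by large spheres avoids any assumption on the rate of decay.

\begin{lemma}\label{lem:sym}
If $1<p<p^*<q$, every solution of \eqref{P} is radial and strictly decreasing about some point.
\end{lemma}

\begin{proof}
The usual local bootstrap for Riesz potentials gives $u\in C^1$. Let $f(z)=z^p+z^q$. Choose $u_0>0$ such that $f(z)/z^{p^*}$ is strictly decreasing on $(0,u_0]$. The set $\mathcal C=\{u\ge u_0\}$ is compact.

Let $B$ be a ball $B_R(x_0)$ or a half-space, and let $x^B$ be the reflection of $x$ in $\partial B$. Put $k(x)=(R/|x-x_0|)^{N-2s}$ for a ball, and $k=1$ for a half-space. Set $D_B(x)=k(x)u(x^B)-u(x)$. A change of variables gives, for $x\in B$,
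\[
D_B(x)=\int_BK_B(x,y)S_B(y)\,dy,\qquad S_B(y)=k(y)^{p^*}f(u(y^B))-f(u(y)),
\]
where $K_B(x,y)=c_{N,s}\big(|x-y|^{2s-N}-k(y)|x-y^B|^{2s-N}\big)>0$.

\step1 Balls. Call a ball \emph{good} if its center is not in $\mathcal C$ and $u(x^B)\ge u(x)$ on $B\cap\mathcal C$. For a good ball, $D_B\ge0$ and $S_B\ge0$ on $B\cap\mathcal C$. On $B\setminus\mathcal C$, the choice of $u_0$ gives
\begin{align*}
S_B&\ge k^{p^*}f(u/k)-f(u)>0&&\text{where }D_B\ge0,\\
S_B&\ge f(u+D_B)-f(u)\ge f'(u_0)D_B&&\text{where }D_B<0.
\end{align*}
Hence $\|(D_B)_-\|_\infty\le C|\{D_B<0\}|^{2s/N}\|(D_B)_-\|_\infty$. So $D_B\ge0$ as soon as $\{D_B<0\}$ has small measure. Also, $D_B\ge0$ implies $D_B>0$. Along a continuous path of good balls, the property $D_B\ge0$ is therefore open and closed. Concentric shrinking shows that it holds for every ball disjoint from $\mathcal C$.

\step2 Planes. Let $\Sigma_\lambda=\{x_1>\lambda\}$, $D_\lambda=D_{\Sigma_\lambda}$ and $B_{\lambda,R}=B_R((\lambda+R)e_1)$. Choose $\lambda_1$ with $\mathcal C\subset\{x_1<\lambda_1\}$. Letting $R\to\infty$ in Step~1 gives $D_\lambda\ge0$ for $\lambda\ge\lambda_1$. Let $\lambda_0$ be the least number such that $D_\lambda\ge0$ for all $\lambda\ge\lambda_0$. It is finite because $u\to0$.

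Suppose that $D_\lambda\not\equiv0$ for all $\lambda\ge\lambda_0$. For these $\lambda$, the integral formula and Fatou's lemma give $D_\lambda>0$ in $\Sigma_\lambda$ and $\partial_1u<0$ on $\partial\Sigma_\lambda$. By compactness, there are $c,\eta>0$ such that
\[
D_\lambda(x)\ge c(x_1-\lambda)\qquad(x\in\mathcal C\cap\Sigma_\lambda,\ \lambda_0-\eta\le\lambda\le\lambda_1).
\]
For such $\lambda$ and for $x\in\mathcal C\cap B_{\lambda,R}$, the vector $x^{B_{\lambda,R}}-x$ has direction $-e_1+o(1)$ and length $2(x_1-\lambda)+o(1)$ as $R\to\infty$, uniformly. The difference quotients of $u\in C^1$ are jointly continuous in the point, the direction and the length. So all these balls are good for large $R$. By Step~1, $D_{B_{\lambda,R}}\ge0$. Letting $R\to\infty$ gives $D_\lambda\ge0$ for $\lambda\ge\lambda_0-\eta$, a contradiction.

Thus $u$ is symmetric about a plane $\{x_1=\lambda\}$ with $\lambda\ge\lambda_0$. This plane is unique because $u\to0$, and so $\partial_1u<0$ beyond it. The same holds in every direction. All these planes pass through any maximum point of $u$, which proves the lemma.
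\end{proof}

\end{document}
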